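\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage{esint}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]

\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\ph{\varphi}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Poincar\'e inequality implies H\"older continuity]{The Poincar\'e inequality implies local bounds and H\"older continuity for elliptic equations with non-standard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that weak solutions of
\[
\Delta_{p(x)}u:=\dv\big(|\nabla u|^{p(x)-2}\nabla u\big)=f(x)
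\]
are locally bounded and H\"older continuous for every measurable exponent $1<p_1\le p(x)\le p_2<\infty$ that supports a modular Poincar\'e inequality on balls. Here $f\in L^{q_0}$ with $q_0>\max\{1,N/p_1\}$. We assume no continuity of $p$, no restriction on $p_2/p_1$ and no doubling condition, and the Harnack inequality is false in this generality. As a consequence, log-H\"older continuity can be replaced by a one-sided inequality along a single cone of directions, which allows a dense set of jumps. It can also be replaced by the Muckenhoupt condition.

The result extends to equations $\dv\cA(x,u,\nabla u)=\cB(x,u,\nabla u)$ with variable exponent, double phase or weighted growth. In the weighted case it shows that, for H\"older continuity, the doubling condition can be replaced by a power lower bound for the measure of balls. We also obtain a Liouville theorem without doubling.
\end{abstract}

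\maketitle

\section{Introduction}\label{sect-intro}

Given a measurable function $p$ with $1<p_1\le p(x)\le p_2<\infty$, the $p(x)$-Laplacian is the operator
\[
\Delta_{p(x)}u=\dv\big(|\nabla u|^{p(x)-2}\nabla u\big).
\]
It describes media whose power law changes from point to point, such as electrorheological fluids (\cite{R}) and composite materials (\cite{Z}).

The first regularity question for the equation
\begin{equation}\label{model}
\Delta_{p(x)}u=f(x)\quad\mbox{in}\quad\Omega\subset\R^N
\end{equation}
is to decide for which exponents its weak solutions are continuous. Some hypothesis is needed, since in Zhikov's checkerboard example there is a bounded discontinuous solution with $f\equiv0$ (\cite{Z}, see also \cite{BDS}). The usual hypothesis is log-H\"older continuity,
\begin{equation}\label{logH}
|p(x)-p(y)|\le\frac{L}{\log(e+1/|x-y|)}.
\end{equation}
Under \eqref{logH}, H\"older continuity was proved by Alkhutov \cite{A1} and by Fan and Zhao \cite{FZ}. Wolanski \cite{W} obtained local bounds, the Harnack inequality and H\"older continuity for $f\in L^{q_0}$, $q_0>\max\{1,N/p_1\}$, and for general equations with $p(x)$-type growth. For the counterpart of \eqref{logH} under generalized Orlicz growth we refer to \cite{HHT}.

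\smallskip

Condition \eqref{logH} has been relaxed in three directions. In the first one, $p$ is continuous with a slightly worse modulus (see for instance \cite{AK}, \cite{SY}).

In the second one, $p$ is allowed to jump. Acerbi and Fusco \cite{AF} proved H\"older continuity when $p$ takes two values separated by an interface, and Alkhutov \cite{A2} considered two log-H\"older phases. In this situation the classical Harnack inequality fails (see \cite{AS}). Edmunds and R\'akosn\'{\i}k \cite{ER} introduced the much larger class of exponents that are nondecreasing along a cone of directions, and proved that smooth functions are dense in the corresponding Sobolev spaces (see also \cite{FWZ}). As far as we know, continuity of solutions has not been proved for this class.

The third direction is recent, and replaces \eqref{logH} by the Muckenhoupt condition
\begin{equation}\label{muck}
\|\chi_B\|_{p(\cdot)}\,\|\chi_B\|_{p'(\cdot)}\le L\,|B|\quad\mbox{for every ball }B.
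\end{equation}
For double phase growth, the analogue of \eqref{muck} gives H\"older continuity (\cite{ADKO}) and the Harnack inequality (\cite{TN}). For the $p(x)$-Laplacian, Adamadze, Balci and Diening \cite{ABD} obtained local boundedness and higher integrability of the gradient, and left H\"older continuity open.

\medskip

Since the work of Fabes, Kenig and Serapioni \cite{FKS}, the general theory of degenerate equations rests on two hypotheses, a Poincar\'e inequality and a doubling condition (see \cite{HKM}). For a variable exponent, doubling means that $\int_{2B}t^{p(x)}dx\le C\int_Bt^{p(x)}dx$ for the relevant values of $t$. Near a jump of $p$ this fails by a power of $t$.

The purpose of this paper is to show that \emph{the Poincar\'e inequality is enough}. We work with a growth function $\ph(x,t)$, the model being $\ph(x,t)=t^{p(x)}$, and we assume that for some constants $1<p_1\le p_2<\infty$, $D\ge N$ and $L\ge1$,
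\begin{enumerate}
\item[($\ph$1)] $t\mapsto t\ph_t(x,t)/\ph(x,t)$ is nondecreasing and takes values in $[p_1,p_2]$.
\item[($\ph$2)] $\int_B\ph(x,1)\,dx\ge L^{-1}r^D$ for every ball $B\subset\Omega$ of radius $r\le1$.
\end{enumerate}
These conditions hold, with $D=N$, for $t^{p(x)}$ with any measurable $p$ as above and for $t^p+a(x)t^q$ with any $0\le a\in L^1_{loc}$. For $w(x)t^p$ they only ask for a lower bound on the measure of balls. Our main hypothesis is the following.
\begin{enumerate}
\item[(P)] There is $\kappa\ge1$ such that, if $B$ is a ball of radius $r\le1$ with $\kappa B\subset\subset\Omega$, and $v\in W^{1,1}(\kappa B)$ satisfies $\int_{\kappa B}\ph(x,|\nabla v|)\,dx\le1$, then
\[
\inf_{c\in\R}\int_B\ph\Big(x,\frac{|v-c|}r\Big)dx\le L\Big[\int_{\kappa B}\ph(x,|\nabla v|)\,dx+r^D\Big].
\]
\end{enumerate}

We consider equations
\begin{equation}\label{general}
\dv\cA(x,u,\nabla u)=\cB(x,u,\nabla u)\quad\mbox{in}\quad\Omega
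\end{equation}
such that, for a.e. $x$, every $s$ in the range of $u$ and every $\xi\in\R^N$,
\begin{enumerate}
\item $\cA(x,s,\xi)\cdot\xi\ge b^{-1}\ph(x,|\xi|)-h(x)$,
\item $\ph^*\big(x,|\cA(x,s,\xi)|\big)\le b\,\ph(x,|\xi|)+h(x)$,
\item $|\cB(x,s,\xi)|\le b\,\ph(x,|\xi|)+h(x)$.
\end{enumerate}
Here $b\ge1$, $\ph^*$ is the convex conjugate of $\ph$, and $h\ge0$ satisfies, for some $\theta\in[0,1)$,
\begin{equation}\label{morrey}
\int_Bh\,dx\le b\,r^{D-\theta p_1}\quad\mbox{for every ball $B\subset\Omega$ of radius $r\le1$.}
\end{equation}
When $D=N$, every $h\in L^q(\Omega)$ with $q>\max\{1,N/p_1\}$ is allowed. We prove

\begin{theo}\label{main}
Let $\ph$ satisfy $(\ph1)$, $(\ph2)$ and {\rm (P)}, and let $u$ be a weak solution of \eqref{general} under conditions {\rm (1), (2), (3)} and \eqref{morrey}. Assume that $u$ is bounded, or that $\cB\equiv0$. Then $u$ is locally bounded and belongs to $C^\alpha_{loc}(\Omega)$ for some $\alpha>0$.

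The exponent $\alpha$ depends only on $N,p_1,p_2,D,L,\kappa,b,\theta$, on a bound for $\int_\Omega\ph(x,|\nabla u|)\,dx$ and, if $\cB\not\equiv0$, on a bound for $|u|$. For $\Omega'\subset\subset\Omega$, the norm of $u$ in $C^\alpha(\Omega')$ is bounded in terms of the same quantities, $\operatorname{dist}(\Omega',\partial\Omega)$ and $\int_\Omega\ph(x,|u|)\,dx$.
\end{theo}

For the model equation we get the following explicit criteria (Theorem \ref{theo-model} and Propositions \ref{prop-cone} and \ref{prop-muck}).

\begin{coro}\label{coro-main}
Let $p$ be measurable with $1<p_1\le p(x)\le p_2<\infty$. Assume that there is a nonempty open cone $\cC$ with vertex at the origin such that
\begin{equation}\label{cone}
p(x)-p(y)\le\frac{L}{\log(e+1/|x-y|)}\quad\mbox{whenever }x,y\in\Omega,\ y-x\in\cC,
\end{equation}
or else that \eqref{muck} holds for the balls contained in $\Omega$. If $f\in L^{q_0}(\Omega)$ with $q_0>\max\{1,N/p_1\}$, then every weak solution of \eqref{model} is locally bounded and locally H\"older continuous.
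\end{coro}

Thus, only one half of \eqref{logH} is needed, and only in an arbitrarily narrow cone. Condition \eqref{cone} holds for the sum of a log-H\"older function and a function that is nondecreasing along $\cC$. An example is $p=2+\sum_i2^{-i}\chi_{\{x_N>g_i(x')\}}$, with arbitrary $1$-Lipschitz functions $g_i$, whose jumps may be dense. The second case of the corollary settles the question of H\"older continuity left open in \cite{ABD}.

To our knowledge, Theorem \ref{main} is new even for the linear equation $\dv(w\nabla u)=0$. For this equation ($\ph$2) cannot be dropped (Remark \ref{rema-sharp}). We do not claim that (P) is necessary, nor that it covers the moduli of \cite{AK} and \cite{SY}.

\medskip

Let us comment on the proof. The usual tools are not available. A scale invariant Sobolev inequality with a gain of integrability would already imply doubling (\cite{KMR}). The Harnack inequality is false, and (P) gives no decay of the oscillation from one scale to the next (Remark \ref{rema-fail}).

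Instead of the oscillation, we follow the whole convex function
\[
F_B(\omega)=\min_{c\in\R}\int_B\ph\Big(x,\frac{(|u-c|-\omega)_+}{r}\Big)dx,
\]
which measures the part of $u$ that lies outside the best interval of length $2\omega$. Let $K$ be arbitrarily large. We show that, when $B$ is shrunk by a factor that does not depend on $K$, the function $F_B$ is divided by $K$, up to a small change in $\omega$ and except at a sparse set of levels (Lemma \ref{count}). The exceptional levels change from scale to scale, and an average with harmonic weights shows that they cannot stop the decay (Lemma \ref{block}). Since $K$ is at our disposal, the decay beats the power in ($\ph$2).

We use truncations and an intermediate value lemma as in De Giorgi \cite{DG}. The idea of applying the Poincar\'e inequality on a finite cover by small balls, and of using polynomial growth in place of doubling, comes from the dimension estimates of Colding and Minicozzi \cite{CM} and Kleiner \cite{K}. The averaging over scales in Lemma \ref{inter} is similar to a device of Keith and Zhong \cite{KZ}.

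\smallskip

Section \ref{sect-model} treats \eqref{model} and contains the main argument. Section \ref{sect-general} deals with \eqref{general}. In Section \ref{sect-examples} we verify (P) and give some examples, and in Section \ref{sect-liouville} we prove a Liouville theorem.

\section*{Notation and assumptions}

Except in Section \ref{sect-liouville}, $\Omega$ is a bounded open subset of $\R^N$, $N\ge2$. The letter $B$ denotes a ball, $r$ its radius, and $\lambda B$ the concentric ball of radius $\lambda r$. Unless we say otherwise, $B\subset\subset\Omega$ and $r\le1$. Suprema and oscillations are essential, and $v_\pm=\max\{\pm v,0\}$.

\subsection*{Assumptions on $\ph$}
The function $\ph$ is measurable in $x$, with $\ph(\cdot,1)\in L^1_{loc}(\Omega)$. For a.e. $x$, $\ph(x,0)=0$, and $\ph(x,\cdot)$ is positive and $C^1$ on $(0,\infty)$. Condition ($\ph$1) implies that $\ph(x,\cdot)$ is convex, that $\ell\mapsto\log\ph(x,e^\ell)$ is convex, and that
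\[
\lambda^{p_1}\ph(x,t)\le\ph(x,\lambda t)\le\lambda^{p_2}\ph(x,t)\quad\mbox{for }\lambda\ge1.
\]
In particular, $\ph(x,t+t')\le2^{p_2}[\ph(x,t)+\ph(x,t')]$. We use these inequalities without further mention. We write
\[
E(v,U)=\int_U\ph(x,|\nabla v|)\,dx,\qquad I(v,B)=\int_B\ph\Big(x,\frac{|v|}r\Big)dx,\qquad \nu(r)=r^{D-\theta p_1}.
\]
Note that $\nu(r)\ge r^D$. Dividing $v$ by a constant, we see that (P) also holds when $E(v,\kappa B)\le M$, for any $M\ge1$, with $LM^{p_2}$ in place of $L$.

\subsection*{Definition of weak solution}
We let $W^{1,\ph}(\Omega)$ be the set of $u\in W^{1,1}_{loc}(\Omega)$ such that $\ph(x,|u|)$ and $\ph(x,|\nabla u|)$ are integrable. For $\ph=t^{p(x)}$ this is the space $W^{1,p(x)}(\Omega)$, and $\|\cdot\|_{p(\cdot)}$ denotes the Luxemburg norm (see \cite{DHHR}).

\begin{defi}
A function $u\in W^{1,\ph}(\Omega)$ is a weak solution of \eqref{general} if
\[
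\int_\Omega\cA(x,u,\nabla u)\cdot\nabla\phi+\cB(x,u,\nabla u)\,\phi\,dx=0
\]
for every bounded $\phi\in W^{1,\ph}(\Omega)$ with compact support in $\Omega$.
\end{defi}

\section{Local bounds and H\"older continuity for solutions to $\Delta_{p(x)}u=f$}\label{sect-model}

The result of this section is the following.

\begin{theo}\label{theo-model}
Let $p$ be measurable with $1<p_1\le p(x)\le p_2<\infty$, and assume that $\ph(x,t)=t^{p(x)}$ satisfies {\rm (P)} with $D=N$. Let $u$ be a weak solution of \eqref{model}, where $f\in L^{q_0}(\Omega)$ and $\max\{1,N/p_1\}<q_0\le\infty$. Then $u$ is locally bounded and belongs to $C^\alpha_{loc}(\Omega)$.

The exponent $\alpha>0$ depends only on $N,p_1,p_2,L,\kappa,q_0,|\Omega|$, and on bounds for $\|f\|_{L^{q_0}(\Omega)}$ and $\int_\Omega|\nabla u|^{p(x)}dx$.
\end{theo}

We divide the proof into five lemmas. The equation is used only in the first one.

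\begin{lemm}[Caccioppoli type estimate]\label{cacc-model}
Under the assumptions of Theorem \ref{theo-model} there are $\gamma\ge1$ and $\theta\in[0,1)$ such that, for every ball $B$ and every $t\in\R$,
\begin{equation}\label{DG}
E\big((u-t)_\pm,\tfrac12B\big)\le\gamma\big[I\big((u-t)_\pm,B\big)+\nu(r)\big].
\end{equation}
\end{lemm}

\begin{proof}
We may assume that $q_0<N$. Let $W$ be the gradient of the Newtonian potential of $f$. Then $f=\dv W$ and $W\in L^{q}$, with $\frac1q=\frac1{q_0}-\frac1N$. The condition on $q_0$ gives $q>p_1'$ and $\theta:=\frac{N}{q(p_1-1)}<1$. By H\"older's inequality,
\[
\int_B|W|^{p'(x)}\le\int_B\big(1+|W|^{p_1'}\big)\le Cr^{N-\theta p_1}.
\]
Let $v=(u-t)_\pm$, and let $\eta\in C_0^\infty(B)$ with $0\le\eta\le1$, $\eta=1$ in $\frac12B$ and $|\nabla\eta|\le4/r$. We test the equation with $\eta^{p_2}\min\{v,n\}$ and let $n\to\infty$. This gives
\[
\int\eta^{p_2}|\nabla v|^{p(x)}\le p_2\int\eta^{p_2-1}v\,|\nabla\eta|\big(|\nabla v|^{p(x)-1}+|W|\big)+\int\eta^{p_2}|W||\nabla v|.
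\]
Since $(p_2-1)p'(x)\ge p_2$, Young's inequality yields \eqref{DG}.
\end{proof}

In the remaining lemmas, $\ph$ is any function that satisfies ($\ph$1), ($\ph$2) and (P), and $u\in W^{1,\ph}(\Omega)$ is any function that satisfies \eqref{DG}. We fix $M\ge1$ with $E(u,\Omega)\le M$. By \emph{the data} we mean $N,p_1,p_2,D,L,\kappa,\gamma,\theta,M$, and $C$ denotes constants that depend only on them. We put
\[
\tau=\frac1{4\kappa}.
\]

Given a ball $B$ and $0<s\le\tau$, we fix a maximal $\frac{sr}2$-separated subset of $\frac14B$, and we let $\cF_s$ be the family of balls of radius $sr$ centered at its points. This family has at most $Cs^{-N}$ elements. The balls $\frac12Q$, $Q\in\cF_s$, cover $\frac14B$. The balls $\kappa Q$ lie in $\frac12B$ and their overlap is at most $C$. We apply (P) in each $Q$ and recall that $D\ge N$. We find that, whenever $E(z,\frac12B)\le3^{p_2}M$, there are numbers $c_Q$ such that
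\begin{equation}\label{cover}
\sum_{Q\in\cF_s}\int_Q\ph\Big(x,\frac{|z-c_Q|}{sr}\Big)dx\le C\big[E(z,\tfrac12B)+r^D\big].
\end{equation}

\begin{lemm}[Local bounds]\label{bound}
Let $v=(u-t)_\pm$. For every ball $B$,
\begin{equation}\label{sup}
\sup_{\frac12B}v\le Cr\big(r^{-D}I(v,B)\big)^{1/p_1}+Cr^{1-\theta}.
\end{equation}
\end{lemm}

\begin{proof}
Let $Y\ge I(v,B)+\nu(r)$ and $\lambda=r(r^{-D}Y)^{1/p_1}$, so that $\lambda\ge r$. We claim that for every $\ep>0$ there is $\Lambda$, depending only on $\ep$ and the data, such that
\begin{equation}\label{step}
I\big((v-\Lambda\lambda)_+,\tfrac14B\big)\le\ep Y.
\end{equation}
Let $z=(v-\Lambda\lambda)_+$. By \eqref{DG} and \eqref{cover} there are $c_Q\ge0$ with
\[
\sum_{Q\in\cF_s}\int_Q\ph\Big(x,\frac{|z-c_Q|}r\Big)dx\le CsY.
\]
As $c_Q\le|z-c_Q|+v$, we have $\int_Q\ph(x,c_Q/r)\le CY$. By ($\ph$2), this implies that $c_Q\le C_s\lambda$, where $C_s$ depends on $s$ but not on $\Lambda$. Since $v>\Lambda\lambda$ where $z>0$,
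\[
z\le|z-c_Q|+\frac{C_s}\Lambda\,v\quad\mbox{in }Q.
\]
Hence $I(z,\frac14B)\le C(s+C_s/\Lambda)Y$ if $\Lambda\ge C_s$. We get \eqref{step} by choosing first $s$ and then $\Lambda$.

Now let $x\in\frac12B$, $r_j=4^{-j}r/2$ and $B^j=B_{r_j}(x)$. Let $Y_0=C[I(v,B)+\nu(r)]$, with $C$ so large that $Y_0\ge2[I(v,B^0)+\nu(r_0)]$, and put
\[
Y_j=\frac{\nu(r_j)}{\nu(r_0)}\,Y_0,\qquad\lambda_j=r_j\big(r_j^{-D}Y_j\big)^{1/p_1}=4^{-j(1-\theta)}\lambda_0.
\]
Take $\ep=4^{-D}/2$, so that $\ep Y_j+\nu(r_{j+1})\le Y_{j+1}$. Define $v_0=v$ and $v_{j+1}=(v_j-\Lambda\lambda_j)_+$. By \eqref{step} and induction, $I(v_j,B^j)+\nu(r_j)\le Y_j$ for every $j$. The number $l=\Lambda\sum_j\lambda_j$ does not depend on $x$, and it is bounded by the right hand side of \eqref{sup}. Moreover,
\[
\int_{B^j}\ph\big(y,(v-l)_+\big)\,dy\le r_j^{p_1}Y_j=o(r_j^N)\quad\mbox{as }j\to\infty.
\]
By Lebesgue's differentiation theorem, $v\le l$ a.e. in $\frac12B$.
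\end{proof}

The next lemma says that a function of controlled energy cannot go from $0$ to $d$ without taking intermediate values on most of some small ball.

\begin{lemm}[Intermediate values]\label{inter}
For every $\Lambda\ge1$ there are $s\in(0,\tau]$ and $\delta\in(0,1)$, depending only on $\Lambda$ and the data, with the following property. Let $B$ be a ball, $d>0$, $y\ge r^D/\delta$ and
\[
\mu(X)=\int_X\ph(x,d/r)\,dx.
\]
Let $z\in W^{1,1}(\frac12B)$ with $0\le z\le d$ and $E(z,\frac12B)\le\min\{\Lambda y,3^{p_2}M\}$. Assume that
\[
\mu\big(\tau B\cap\{z=0\}\big)\ge y\quad\mbox{and}\quad\mu\big(\tau B\cap\{z=d\}\big)\ge y.
\]
Then there is $Q\in\cF_s$ such that $\mu(Q)\ge\delta y$ and $\mu\big(Q\cap\{0<z<d\}\big)\ge\frac34\mu(Q)$.
\end{lemm}

\begin{proof}
Every number is at distance at least $d/2$ from $0$ or from $d$. Thus (P), applied in $\tau B$, gives
\begin{equation}\label{two}
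\min\big\{\mu(\tau B\cap\{Z=0\}),\,\mu(\tau B\cap\{Z=d\})\big\}\le C\big[E(Z,\tfrac14B)+r^D\big]
\end{equation}
for every $Z$ with $E(Z,\frac14B)\le3^{p_2}M$. Taking $Z=z$ we see that $y\le C$.

\smallskip

\emph{Step 1.} Let $S=\frac14B\cap\{\frac d4\le z\le\frac{3d}4\}$. We prove that
\begin{equation}\label{middle}
\mu(S)>2^{-2np_2}y
\end{equation}
for some $n$ that depends only on $\Lambda$ and the data, provided $\delta$ is small. Suppose that \eqref{middle} fails for an $n$ with $2^{-n}\le\tau$. Let $\chi$ be the characteristic function of $\{z>d/2\}$.

For $n<i\le2n$ we apply \eqref{cover} to $z$ with the family $\cF_{2^{-i}}$. We put $\sigma_Q=1$ if $c_Q>d/2$ and $\sigma_Q=0$ otherwise, and
\[
X_i=\bigcup_{Q\in\cF_{2^{-i}}}\big\{x\in Q\cap\tfrac14B:\ \chi(x)\ne\sigma_Q\big\}.
\]
If $x\in Q\cap\frac14B$, $x\notin S$ and $\chi(x)\ne\sigma_Q$, then $|z(x)-c_Q|\ge d/4$. Therefore,
\begin{equation}\label{Xi}
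\int_{X_i}\ph(x,2^id/r)\,dx\le C\Lambda y+2^{ip_2}\mu(S)\le C\Lambda y.
\end{equation}

Let $\{\eta_Q\}$ be a smooth partition of unity on $\frac14B$, subordinate to $\cF_{2^{-i}}$, with $|\nabla\eta_Q|\le C2^i/r$. Let $z_i=d\sum_Q\sigma_Q\eta_Q$. Then $|\nabla z_i|\le C2^id/r$. If $x\in\frac14B\setminus X_i$, all the balls that contain $x$ have $\sigma_Q=\chi(x)$, so that $z_i(x)=d\chi(x)$ and $\nabla z_i(x)=0$. Now we average,
\[
Z=\frac1n\sum_{i=n+1}^{2n}z_i.
\]
A sum of distinct powers of $2$ is at most twice the largest one. Hence
\[
|\nabla Z|\le\frac Cn\,\max_i\Big(\frac{2^id}r\,\chi_{X_i}\Big),
\]
and \eqref{Xi} gives $E(Z,\frac14B)\le Cn^{1-p_1}\Lambda y$. This is at most $1$ for $n$ large, since $y\le C$. Moreover, $Z=d\chi$ outside $\bigcup_iX_i$, and $\mu(\bigcup_iX_i)\le C2^{-n}\Lambda y$ by \eqref{Xi}. From \eqref{two} we get
\[
y\le C\big(2^{-n}\Lambda+n^{1-p_1}\Lambda+\delta\big)\,y.
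\]
As $p_1>1$, this is false for $n$ large and $\delta$ small. We fix such an $n$, and \eqref{middle} follows.

\smallskip

\emph{Step 2.} We apply \eqref{cover} to $z$ once more, with $s$ to be chosen. Call $Q\in\cF_s$ bad if $\mu(Q\cap\{0<z<d\})<\frac34\mu(Q)$. Let $Q$ be bad. If $c_Q\in[\frac d8,\frac{7d}8]$, then $|z-c_Q|\ge d/8$ on a subset of $Q$ of measure at least $\mu(Q)/4$. Otherwise, $|z-c_Q|\ge d/8$ on $S\cap Q$. In both cases
\[
\mu(S\cap Q)\le C\int_Q\ph\Big(x,\frac{|z-c_Q|}r\Big)dx.
\]
So the bad balls cover a part of $S$ of measure at most $Cs\Lambda y$. We fix $s$ such that $Cs\Lambda\le2^{-2np_2-1}$. By \eqref{middle}, one of the other balls has $\mu(Q)\ge2^{-2np_2-1}y/\#\cF_s$. The lemma follows after decreasing $\delta$.
\end{proof}

We now introduce the quantities that replace the oscillation. For $\omega\ge0$ let
\[
F_B(\omega)=\min_{c\in\R}I\big((|u-c|-\omega)_+,B\big).
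\]
By Lemma \ref{bound}, $u$ is bounded in $B$. The integral is jointly convex and continuous in $(c,\omega)$. Hence $F_B$ is convex, continuous and nonincreasing, and it vanishes for $\omega\ge\frac12\osc_Bu$. Also, $F_{\tau B}\le\tau^{-p_2}F_B$.

We fix a ball $B_0$ and we let $B_k=\tau^kB_0$, of radius $r_k$. We also fix
\begin{equation}\label{K}
K=\tau^{-100(p_2+D)}.
\end{equation}
For $k\ge0$ and $j\in\Z$ we define
\begin{align*}
T_k(j)&=\min\big\{\omega\ge0:\ \tau^{kp_2}F_{B_k}(\omega)\le K^{-j}\big\},\\
G_k(j)&=T_k(j+1)-T_k(j),\\
d_k(j)&=T_{k+1}(j)-T_k(j-1).
\end{align*}
Thus, $2T_k(j)$ is the oscillation of $u$ in $B_k$ up to an error of size $K^{-j}$. It is nondecreasing in $j$ and nonincreasing in $k$. If $d_k(j)\le0$, the error is divided by $K$ when we pass from $B_k$ to $B_{k+1}$. In general, $2d_k(j)$ is the length that we must add to the interval in order to gain this factor.

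Since $F_{B_k}$ is convex, $T_k(j)$ is a convex function of $K^{-j}$. This gives $G_k(j-1)\le KG_k(j)$, and so
\begin{equation}\label{conv}
d_k(j)\le G_{k+1}(j-1)\le KG_{k+1}(j).
\end{equation}

Let $\delta_0\in(0,1)$ be the constant in the next lemma. We say that $j$ is \emph{admissible} at step $k$ if
\begin{equation}\label{adm}
\tau^{kp_2}\nu(r_k)\le\delta_0K^{-j}.
\end{equation}
In that case, every $j'\le j$ is admissible at every step $k'\ge k$. We say that $j$ is \emph{slow} at step $k$ if it is admissible and
\[
\tfrac1{10}G_{k+1}(j)<d_k(j)\le\tfrac1{10}T_k(j-1).
\]

\begin{lemm}[Slow indices are sparse]\label{count}
There is $\delta_0\in(0,1)$, depending only on the data, such that for every $k\ge0$, $d_*>0$ and $\rho\ge3$, at most $C\sqrt{\log\rho}$ indices $j$ are slow at step $k$ and satisfy $d_*\le d_k(j)\le\rho\,d_*$.
\end{lemm}

\begin{proof}
We write $B=B_k$, $r=r_k$ and $\mu_d(X)=\int_X\ph(x,d/r)\,dx$. Let $j$ be slow, and put
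\[
\omega=T_k(j-1),\qquad d=d_k(j)>0,\qquad y=\tau^{-(k+1)p_2}K^{-j}.
\]
By the definitions and the continuity of $F_{\tau B}$, we have $\omega\ge10d$ and
\begin{equation}\label{three}
F_B(\omega)\le Ky,\qquad F_{\tau B}(\omega+d)=y,\qquad F_{\tau B}(\omega+11d)\le y/K.
\end{equation}

\emph{Step 1. We choose a level $t$.} Let
\[
U(t)=I\big((u-t)_+,\tau B\big),\qquad V(t)=I\big((u-t)_-,\tau B\big).
\]
Let $[a_1,b_1]$, of length $2\omega$, be an optimal interval for $F_B(\omega)$. Let $[a_2,b_2]$, of length $2\omega+22d$, be an optimal interval for $F_{\tau B}(\omega+11d)$. Then $V(a_2)+U(b_2)\le y/K$.

Among the translates of $[a_1-d,b_1+d]$ that are contained in $[a_2,b_2]$, let $[a_3,b_3]$ be the one with the smallest displacement. By \eqref{three}, $V(a_3)+U(b_3)\ge y$. Replacing $u$ by $-u$ if necessary, we assume that $U(b_3)\ge y/2$. Then $b_3\ne b_2$, so the displacement was not to the left, and $b_3\ge b_1+d$. We put $t=b_3-d$. Since $t\ge b_1$, we get from \eqref{three}, \eqref{DG} and \eqref{adm} that
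\begin{equation}\label{tail}
I\big((u-t)_+,B\big)\le Ky,\qquad E\big((u-t)_+,\tfrac12B\big)\le\gamma(K+1)y.
\end{equation}

As $b_3\ge b_2-20d$, we have $(u-b_3)_+\le(u-b_2)_++20d\,\chi_{\{u>b_3\}}$. Thus,
\[
\frac y2\le2^{p_2}\frac yK+C\mu_d\big(\tau B\cap\{u>b_3\}\big).
\]
The interval $[a_2+20d,b_2]$ has length $2\omega+2d$, so that $V(a_2+20d)\ge y-U(b_2)\ge y/2$. In the same way we get
\[
\frac y2\le2^{p_2}\frac yK+C\mu_d\big(\tau B\cap\{u<a_2+20d\}\big).
\]
Now, $K\ge2^{p_2+2}$ and $t\ge a_2+2\omega+d\ge a_2+20d$. We conclude that
\begin{equation}\label{sides}
\mu_d\big(\tau B\cap\{u\ge t+d\}\big)\ge c_0y,\qquad\mu_d\big(\tau B\cap\{u\le t\}\big)\ge c_0y,
\end{equation}
where $c_0\in(0,1)$ depends only on the data.

\smallskip

\emph{Step 2. We associate two balls to $j$.} Let $s$ and $\delta$ be given by Lemma \ref{inter} for $\Lambda=3^{p_2}\gamma(K+1)/c_0$, and let $\delta_0=c_0\delta$. By \eqref{adm}, \eqref{tail} and \eqref{sides}, that lemma applies, with $c_0y$ in place of $y$, to the two functions
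\[
\min\{3(u-t)_+,d\}\qquad\mbox{and}\qquad\min\{3(u-t-\tfrac23d)_+,d\}.
\]
We obtain balls $Q,Q'\in\cF_s$ and intervals $H,H'$, of length $d/3$ and at distance $d/3$ from each other, such that
\begin{equation}\label{pair}
\mu_d\big(Q\cap\{u\in H\}\big)\ge\tfrac34\mu_d(Q),\qquad\mu_d\big(Q'\cap\{u\in H'\}\big)\ge\tfrac34\mu_d(Q'),
\end{equation}
and
\begin{equation}\label{mass}
\delta_0y\le\mu_d(Q')\le Cy.
\end{equation}
The upper bound follows from \eqref{tail}, because $u-t>\frac23d$ where $u\in H'$. These conclusions are not affected by the change of sign in Step 1.

The number of pairs $(Q,Q')$ is bounded in terms of the data. So it is enough to count the slow indices that are associated to a fixed pair.

\smallskip

\emph{Step 3. We count.} The values of $y$ form a geometric sequence. Hence, by \eqref{mass}, at most $C$ of our indices have $d_k(j)$ in any given interval $[d,4d]$. It remains to prove that, if $\ell_0<\dots<\ell_m$ are values of $\log d_k(j)$ with $\ell_{i+1}-\ell_i\ge\log4$, then $m\le C\sqrt{\ell_m-\ell_0}$.

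For $P\in\{Q,Q'\}$ let $\psi_P(\ell)=\log\mu_{e^\ell}(P)$. By ($\ph$1) and H\"older's inequality, $\psi_P$ is convex, and $p_1\le\psi_P'\le p_2$. Let $\pi_P^\ell$ be the density of $\mu_{e^\ell}$ on $P$, normalized to have integral one.

Let $\ell=\ell_i$ and $\bar\ell=\ell_{i+1}$. The union of the intervals $H,H'$ that correspond to $\ell$ has diameter $e^\ell\le e^{\bar\ell}/4$. So it cannot meet both of the intervals that correspond to $\bar\ell$. By \eqref{pair}, for $P=Q$ or for $P=Q'$ there is a set on which $\pi_P^\ell$ has integral at least $3/4$ and $\pi_P^{\bar\ell}$ has integral at most $1/4$. We use the convexity of $\log\ph(x,e^\ell)$, and then the Cauchy--Schwarz inequality on this set and on its complement. We get
\[
\exp\Big[\psi_P\Big(\frac{\ell+\bar\ell}2\Big)-\frac{\psi_P(\ell)+\psi_P(\bar\ell)}2\Big]\le\int_P\sqrt{\pi_P^\ell\,\pi_P^{\bar\ell}}\;dx\le\frac{\sqrt3}2.
\]
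By convexity, the bracket is at least $-\frac14(\bar\ell-\ell)\big(\psi_P'(\bar\ell)-\psi_P'(\ell)\big)$. Thus, $\psi=\psi_Q+\psi_{Q'}$ satisfies
\[
(\ell_{i+1}-\ell_i)\big(\psi'(\ell_{i+1})-\psi'(\ell_i)\big)\ge4\log\frac2{\sqrt3}>\frac12 .
\]
We take square roots and add in $i$. By the Cauchy--Schwarz inequality,
\[
m\le2\sqrt{(p_2-p_1)(\ell_m-\ell_0)},
\]
and the proof is complete.
\end{proof}

Next we show that an exponential barrier for $T_k$ advances by at least $1/8$ of an index per step. It is important that this speed is an absolute constant.

\begin{lemm}[Improvement of the barrier]\label{block}
There is an integer $m\ge1$, depending only on the data, with the following property. Let $0<\beta\le1/(4Km)$, $\omega_0>0$ and $j_0\in\Z$. Assume that $j_0+m$ is admissible at step $k$, and that
\[
T_k(j)\le\omega_0\,e^{\beta(j-j_0)}\quad\mbox{for every }j\in\Z.
\]
Then $T_{k+m}(j_0)\le\big(1-\frac18\beta m\big)\omega_0$.
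\end{lemm}

\begin{proof}
Let $m=12n$, with $n$ to be chosen, and let $\ep=\beta\omega_0$. For $k\le l\le k+m$ and $|j-j_0|\le2m$ we put
\[
g_l(j)=\frac{T_l(j)-\omega_0}\ep-(j-j_0)-\frac12|j-j_0|.
\]
The function $(j-j_0)+\frac12|j-j_0|$ increases by $\frac12$ or by $\frac32$ when $j$ increases by one. Since $e^x\le1+x+|x|/4$ for $|x|\le1/4$,
\begin{equation}\label{local}
g_l(j)\le g_k(j)\le-\tfrac14|j-j_0|.
\end{equation}
Let $g_l^*(i)$ be the $i$-th largest value of $g_l$, counted with multiplicity, and let
\[
\Phi_l=\sum_{i=1}^n\frac{g_l^*(i)}i,\qquad\Sigma=\sum_{i=1}^n\frac1i.
\]
Observe that $\Phi_l$ is the maximum of $\sum_ig_l(j_i)/i$ over all choices of distinct $j_1,\dots,j_n$.

Suppose that the conclusion is false. Then $g_l(j_0)\ge g_{k+m}(j_0)>-\frac32n$ for every $l$. By \eqref{local}, the maximum of $g_l$ is attained at distance less than $6n$ from $j_0$. Since $T_l$ is nondecreasing, $g_l(j+1)\ge g_l(j)-\frac32$. Looking at the points to the right of the maximum we find that
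\begin{equation}\label{rank}
g_l^*(i)\ge g_l^*(1)-\tfrac32(i-1)>-3n\quad\mbox{for }1\le i\le n.
\end{equation}
In particular, $\Phi_{k+m}>-3n\Sigma=-\frac14m\Sigma$. As $\Phi_k\le0$, we will reach a contradiction if we prove that
\begin{equation}\label{drop}
\Phi_{l+1}\le\Phi_l-\tfrac14\Sigma\quad\mbox{for }k\le l<k+m.
\end{equation}

Let $j_1,\dots,j_n$ be distinct, with $g_{l+1}(j_i)=g_{l+1}^*(i)$. By \eqref{local} and \eqref{rank}, $|j_i-j_0|\le m$. Put
\[
\bar G_i=G_{l+1}(j_i)/\ep,\qquad\bar d_i=d_l(j_i)/\ep.
\]
We have $\bar G_i\le g_{l+1}(j_i+1)-g_{l+1}(j_i)+\frac32$. Using \eqref{rank} for each term, and then the maximality of $\Phi_{l+1}$ for the sum, we get
\begin{equation}\label{gaps}
\bar G_i\le\frac32\,i,\qquad\sum_{i=1}^n\frac{\bar G_i}i\le\frac32\,\Sigma.
\end{equation}
On the other hand, $g_{l+1}(j_i)\le g_l(j_i-1)-\frac12+\bar d_i$. By the maximality of $\Phi_l$,
\begin{equation}\label{loss}
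\Phi_{l+1}\le\Phi_l-\frac12\Sigma+\sum_{i=1}^n\frac{\bar d_i}i.
\end{equation}

We split the last sum into three parts. By \eqref{gaps}, the terms with $\bar d_i\le\bar G_i/10$ contribute at most $\frac3{20}\Sigma$. Among the others, those with $\bar d_i\le\frac1{20}$ contribute at most $\frac1{20}\Sigma$. For each remaining $i$, \eqref{conv} and \eqref{gaps} give
\[
\tfrac1{20}<\bar d_i\le2Ki\le2Kn.
\]
The corresponding $j_i$ is slow at step $l$. Indeed, it is admissible because $j_i\le j_0+m$, and by \eqref{rank},
\[
\frac{T_l(j_i-1)}\ep=\frac{T_{l+1}(j_i)}\ep-\bar d_i\ge\frac1\beta-3n-m-2Kn\ge20Kn\ge10\,\bar d_i.
\]
By Lemma \ref{count} there are at most $C\sqrt{\log(40Kn)}$ such terms, and each of them is at most $2K$. Since $\Sigma\ge\log n$, we can fix $n$, depending only on the data, such that their sum is at most $\frac1{20}\Sigma$. Now \eqref{loss} gives \eqref{drop}.
\end{proof}

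\begin{prop}\label{holder}
Let $\ph$ satisfy $(\ph1)$, $(\ph2)$ and {\rm (P)}, and let $u\in W^{1,\ph}(\Omega)$ satisfy \eqref{DG}. Then $u\in C^\alpha_{loc}(\Omega)$, where $\alpha>0$ depends only on the data. For $\Omega'\subset\subset\Omega$, the norm of $u$ in $C^\alpha(\Omega')$ is bounded in terms of the data, $\operatorname{dist}(\Omega',\partial\Omega)$ and $\int_\Omega\ph(x,|u|)\,dx$.
\end{prop}

\begin{proof}
Let $B_0$ have its center in $\Omega'$ and radius $r_0=\min\{\frac12,\tau\operatorname{dist}(\Omega',\partial\Omega)\}$. By Lemma \ref{bound}, $|u|\le M_0$ in $B_0$, where $M_0$ depends only on the quantities in the statement. By (P), $F_{B_0}(0)\le C$.

Let $J_k$ be the largest admissible index at step $k$. By \eqref{K} and \eqref{adm},
\begin{equation}\label{Jk}
J_0\le J_k\le J_0+1+\frac k{100}.
\end{equation}
Let $m$ be as in Lemma \ref{block}. Since $J_k+1$ is not admissible at step $k$,
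\[
F_{B_{k+m}}\big(T_{k+m}(J_k-m)\big)\le\tau^{-(k+m)p_2}K^{m-J_k}\le C\nu(r_{k+m}).
\]
We apply Lemma \ref{bound} in $B_{k+m}$ at both ends of the optimal interval. We find that, for every $j$,
\begin{equation}\label{close}
T_{k+m+1}(j)\le\frac12\osc_{B_{k+m+1}}u\le T_{k+m}(J_k-m)+C_1\tau^{k(1-\theta)},
\end{equation}
where $C_1$ depends only on the data.

We fix $\beta\in(0,1/(4Km)]$ with $\tau^{1-\theta}\le e^{-\beta/32}$, and we put
\[
\Gamma_k(j)=A\,e^{\beta(j-J_0-k/32)}.
\]
We have $T_0\le M_0$, and $T_0(j)=0$ when $K^{-j}\ge F_{B_0}(0)$. So we can choose $A$, depending only on the quantities in the statement, such that $T_0\le\Gamma_0$ and
\begin{equation}\label{A}
C_1\tau^{k(1-\theta)}\le\tfrac1{16}\beta m\,\Gamma_k(J_k-m)\quad\mbox{for every }k\ge0.
\end{equation}

We claim that $T_k\le\Gamma_k$ whenever $k$ is a multiple of $m+1$. Assume that this holds for $k$. By Lemma \ref{block},
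\[
T_{k+m+1}(j)\le T_{k+m}(j)\le\big(1-\tfrac18\beta m\big)\Gamma_k(j)\quad\mbox{for }j\le J_k-m.
\]
For $j>J_k-m$ we combine this inequality at $J_k-m$ with \eqref{close} and \eqref{A}, and we get
\begin{equation}\label{final}
T_{k+m+1}(j)\le\frac12\osc_{B_{k+m+1}}u\le\big(1-\tfrac1{16}\beta m\big)\Gamma_k(J_k-m).
\end{equation}
Since $\Gamma_k$ is increasing and $1-\frac1{16}\beta m\le e^{-\beta(m+1)/32}$, the claim holds for $k+m+1$.

Finally, \eqref{final} and \eqref{Jk} give, for every multiple $k$ of $m+1$,
\[
\osc_{B_{k+m+1}}u\le2A\,e^{\beta(k/100-k/32)}\le2A\,e^{-\beta k/50}.
\]
The center of $B_0$ is any point of $\Omega'$, so the result follows with $\alpha=\beta/(50\log\frac1\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-model}]
The function $t^{p(x)}$ satisfies ($\ph$1), and it satisfies ($\ph$2) with $D=N$ after enlarging $L$. The result follows from Lemma \ref{cacc-model} and Proposition \ref{holder}.
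\end{proof}

\section{H\"older continuity for solutions to general elliptic equations}\label{sect-general}

In view of Proposition \ref{holder}, the only new ingredient needed for \eqref{general} is the estimate \eqref{DG}.

\begin{lemm}[Caccioppoli type estimate]\label{cacc-general}
Under the assumptions of Theorem \ref{main}, $u$ satisfies \eqref{DG}. The constant $\gamma$ depends only on $p_2$, $b$ and, if $\cB\not\equiv0$, on a bound $M_0$ for $|u|$. If $h\equiv0$, the term $\nu(r)$ can be omitted and the radius is arbitrary.
\end{lemm}

\begin{proof}
The function $-u$ solves an equation with the same structure, so it is enough to consider $v=(u-t)_+$. Let $\eta$ be as in Lemma \ref{cacc-model}. By ($\ph$1), $\ph^*(x,\sigma\zeta)\le\sigma^{p_2'}\ph^*(x,\zeta)$ for $0\le\sigma\le1$. Hence Young's inequality and (2) give, for $0<\ep<1$,
\begin{equation}\label{young}
\eta^{p_2-1}v\,|\nabla\eta|\,|\cA|\le\ep\,\eta^{p_2}\big[b\,\ph(x,|\nabla v|)+h\big]+C_\ep\,\ph(x,v/r).
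\end{equation}

If $\cB\equiv0$, we test with $\eta^{p_2}\min\{v,n\}$ and let $n\to\infty$. Then \eqref{DG} follows from (1), \eqref{young} with $\ep$ small, and \eqref{morrey}.

Now let $|u|\le M_0$. We may assume that $t\ge-M_0$, because lowering $t$ further only increases the right hand side of \eqref{DG}. We test with $\eta^{p_2}(e^{\lambda v}-1)/\lambda$, where $\lambda=4b^2$. Since $(e^{\lambda v}-1)/\lambda\le e^{\lambda v}\min\{v,1/\lambda\}$, conditions (1) and (3) give
\[
\begin{aligned}
\int e^{\lambda v}\eta^{p_2}\big[b^{-1}\ph(x,|\nabla v|)-h\big]&\le p_2\int e^{\lambda v}\eta^{p_2-1}v\,|\nabla\eta|\,|\cA|\\
&\quad+\frac1\lambda\int e^{\lambda v}\eta^{p_2}\big[b\,\ph(x,|\nabla v|)+h\big].
\end{aligned}
\]
We use \eqref{young} with $\ep=1/(4p_2b^2)$ and absorb the gradient terms into the left hand side. As $1\le e^{\lambda v}\le e^{2\lambda M_0}$, we obtain \eqref{DG}.
\end{proof}

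\begin{proof}[Proof of Theorem \ref{main}]
It follows from Lemma \ref{cacc-general} and Proposition \ref{holder}.
\end{proof}

\section{The Poincar\'e inequality for discontinuous exponents}\label{sect-examples}

In this section we prove (P) under the assumptions of Corollary \ref{coro-main}. The argument for the cone condition also applies to double phase and weighted growth.

\begin{prop}\label{prop-cone}
Let $\cC$ be a nonempty open cone with vertex at the origin. Then {\rm (P)} holds with $D=N$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\ph(x,t)=t^{p(x)}$, where $p$ satisfies \eqref{cone}.
\item[(b)] $\ph(x,t)=t^p+a(x)t^q$, where $1<p\le q\le p(1+\sigma/N)$ and $a(x)\le L\big(a(y)+|x-y|^\sigma\big)$ for $y-x\in\cC$.
\item[(c)] $\ph(x,t)=w(x)t^p$, where $w(x)\le Lw(y)$ for $y-x\in\cC$.
\end{enumerate}
In case {\rm (c)} it holds without the term $r^D$, and with no restriction on the radius or the energy.
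\end{prop}

\begin{proof}
Fix $\zeta$ with $B_2(\zeta)\subset\cC$ and let $\kappa=|\zeta|+2$. Given $B$, let $B^*=B+r\zeta$, and let $c$ be the mean of $v$ on $B^*$. For $x\in B$ and $0<t<1$, the set $B^{x,t}=(1-t)x+tB^*$ is a ball of radius $tr$. It is contained in $\kappa B$, in $x+\cC$ and in $B_{\kappa tr}(x)$. Integrating along segments we get, for a.e. $x\in B$,
\begin{equation}\label{segm}
\frac{|v(x)-c|}r\le\kappa\int_0^1g(x,t)\,dt,\qquad g(x,t)=\fint_{B^{x,t}}|\nabla v|.
\end{equation}

We claim that
\begin{equation}\label{key}
\ph\big(x,g(x,t)\big)\le C\fint_{B^{x,t}}\Psi,
\end{equation}
where $\Psi=1+\ph(\cdot,|\nabla v|)$ in case (a), and $\Psi=\ph(\cdot,|\nabla v|)$ in cases (b) and (c).

In case (a), let $\bar p$ be the infimum of $p$ on $B^{x,t}$. By \eqref{cone}, $p(x)-\bar p\le L/\log(e+\frac1{\kappa tr})$. Since $E(v,\kappa B)\le1$, we have $1+g\le C(tr)^{-N}$. Hence $(1+g)^{p(x)}\le C(1+g)^{\bar p}$, and \eqref{key} follows from Jensen's inequality.

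In case (b), let $\bar a$ be the infimum of $a$ on $B^{x,t}$. Then $a(x)\le L\bar a+C(tr)^\sigma$ and $g\le C(tr)^{-N/p}$. Hence $a(x)g^q\le L\bar ag^q+Cg^p$, and we use Jensen's inequality again. In case (c), \eqref{key} follows directly from Jensen's inequality.

By \eqref{segm}, \eqref{key} and convexity,
\[
I(v-c,B)\le C\int_0^1\!\int_B\fint_{B^*}\Psi\big((1-t)x+ty\big)\,dy\,dx\,dt\le C\int_{\kappa B}\Psi.
\]
In the last step we integrate first in $x$ when $t\le1/2$, and first in $y$ when $t>1/2$.
\end{proof}

\begin{prop}\label{prop-muck}
If \eqref{muck} holds for the balls contained in $\Omega$, then $t^{p(x)}$ satisfies {\rm (P)} with $D=N$.
\end{prop}

\begin{proof}
We first show that, if $Q\subset\Omega$ is a ball, $g\ge0$ and $\int_Qg^{p(x)}\le1$, then $t=\fint_Qg$ satisfies
\begin{equation}\label{jensen}
\fint_Qt^{p(x)}dx\le(2L)^{p_2}\fint_Q\big(1+g^{p(x)}\big)dx.
\end{equation}
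This is a form of the generalized Jensen inequality of \cite{ABD}, and we include a short proof. Let $\lambda=1/\|\chi_Q\|_{p(\cdot)}$ and $\lambda_*=1/\|\chi_Q\|_{p'(\cdot)}$. By \eqref{muck},
\[
\fint_Q\lambda^{p(x)}=\fint_Q\lambda_*^{p'(x)}=\frac1{|Q|}\le L\lambda\lambda_*.
\]
H\"older's inequality gives $t\le2/(\lambda_*|Q|)\le2L\lambda$. If $t\le2L$, \eqref{jensen} is clear. Otherwise $t=2L\lambda^\vartheta$ for some $0<\vartheta\le1$. By Jensen's inequality, the means of $\lambda^{\vartheta p(x)}$ and of $\lambda_*^{\vartheta p'(x)}$ are at most $L(\lambda\lambda_*)^\vartheta$. By Young's inequality,
\[
2L(\lambda\lambda_*)^\vartheta=\fint_Qg\,\lambda_*^\vartheta\le\fint_Qg^{p(x)}+L(\lambda\lambda_*)^\vartheta.
\]
Thus $\fint_Q\lambda^{\vartheta p(x)}\le L(\lambda\lambda_*)^\vartheta\le\fint_Qg^{p(x)}$, and \eqref{jensen} follows.

Now let $\kappa=5$, $g=|\nabla v|\chi_B$ and $\rho_i=2^{2-i}r$, and let $c$ be the mean of $v$ on $B$. For a.e. $x\in B$,
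\[
\frac{|v(x)-c|}r\le\frac Cr\int_B\frac{g(y)}{|x-y|^{N-1}}\,dy\le C\sum_{i\ge1}2^{-i}\fint_{B_{\rho_i}(x)}g.
\]
For each $i$ we cover $B$ by balls $Q$ of radius $\rho_i$, centered in $B$, such that the balls $2Q\subset5B$ have bounded overlap. By \eqref{jensen},
\[
\int_B\Big(\fint_{B_{\rho_i}(x)}g\Big)^{p(x)}dx\le C\sum_Q\int_{2Q}\Big(\fint_{2Q}g\Big)^{p(x)}dx\le C\int_{5B}\big(1+g^{p(x)}\big)dx.
\]
Now (P) follows by convexity.
\end{proof}

Corollary \ref{coro-main} follows from these two propositions and Theorem \ref{theo-model}. Since the result is local, the cone may change from one neighborhood to another.

\begin{rema}\label{rema-fail}
The Harnack inequality $\sup_{B_R}u\le C[\inf_{B_R}u+R]$ of \cite{A1} and \cite{W} does not follow from (P). Let $p=p_1$ for $x_N<0$ and $p=p_2>p_1$ for $x_N>0$, so that \eqref{cone} holds, and let $\sigma=\frac{p_1-1}{p_2-1}$. For $R<1$, let $u$ be the continuous function of $x_N$ that vanishes at $4R$ and has slope $-R^{-1}$ for $x_N<0$ and $-R^{-\sigma}$ for $x_N>0$. Then $\Delta_{p(x)}u=0$ and $0\le u\le8$ in $B_{4R}(0)$. However, $\sup_{B_R}u\ge1$ and $\inf_{B_R}u=3R^{1-\sigma}$.

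Nor does (P) give a decay of the oscillation between two fixed scales. The weights $w=e^{\lambda x_1}$, $\lambda>0$, satisfy (P) with constants that do not depend on $\lambda$, and $u=e^{x_1}\cos(\sqrt{\lambda+1}\,x_2)$ solves $\dv(w\nabla u)=0$.
\end{rema}

\begin{rema}\label{rema-sharp}
For $N\ge3$, the open cone in \eqref{cone} cannot be replaced by a ray. To see this, extend Zhikov's planar exponent and its discontinuous solution so that they do not depend on the remaining variables.

Condition ($\ph$2) cannot be dropped from Theorem \ref{main}. In the unit disc, the function $u=x_1+x_1/|x|$ is a bounded discontinuous weak solution of $\dv(w\nabla u)=0$ with $w=e^{-1/|x|}$. This weight satisfies (P) without the term $r^D$, because it increases with $|x|$. Indeed, if the center of $B$ is at distance at least $8r$ from the origin, the proof of Proposition \ref{prop-cone} applies with $\zeta$ of length $4$ in the radial direction. Otherwise, we split $B_{9r}(0)$ into a fixed number of narrow sectors and apply the same proof in each of them, with a ball $B^*$ in the annulus $\{20r<|x|<40r\}$. The means of $v$ on these balls are compared by the unweighted Poincar\'e inequality on the annulus, where $w\ge\sup_Bw$.
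\end{rema}

\section{A Liouville theorem without doubling}\label{sect-liouville}

At large scales, the counterpart of ($\ph$2) is polynomial growth of the measure. We restrict ourselves to $\ph(x,t)=w(x)t^p$, where $1<p<\infty$ and $0<w\in L^1_{loc}(\R^N)$.

\begin{theo}\label{liouville}
Assume that $\int_{B_R(0)}w\le LR^D$ for $R\ge1$, and that
\[
\inf_{c\in\R}\int_B|v-c|^pw\le Lr^p\int_{\kappa B}|\nabla v|^pw
\]
for every ball $B\subset\R^N$ and every $v\in W^{1,1}(\kappa B)$. Then there is $\alpha>0$, depending only on $N,p,D,L,\kappa,b$, with the following property. Let $u$ be a weak solution of $\dv\cA(x,u,\nabla u)=0$ in every ball, where $\cA$ satisfies {\rm (1)} and {\rm (2)} with $h\equiv0$. If $(1+|x|)^{-\alpha}u$ is bounded, then $u$ is constant.
\end{theo}

\begin{proof}
The proof of Lemma \ref{cacc-general} gives \eqref{DG} in all balls, without the term $\nu(r)$. Lemmas \ref{inter}, \ref{count} and \ref{block} do not use ($\ph$2) once $u$ is known to be locally bounded. In their proofs, the conditions $r\le1$, $E(u,\Omega)\le M$ and \eqref{adm} serve only to deal with the normalization in (P) and with the terms $r^D$ and $\nu(r)$. So these lemmas now hold in all balls, with every index admissible and with constants that do not depend on $u$. Let $K$ and $m$ be as there, and let $\beta=1/(4Km)$. We fix $\alpha\in(0,1]$ with $\tau^{-\alpha}<e^{\beta/12}$.

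Let $\rho\ge1$, let $k$ be a multiple of $m$, and take $B_0=B_R(0)$ with $R=\tau^{-k}\rho$. In what follows, constants may depend on $u$ and $\rho$, but not on $k$. We have $|u|\le CR^\alpha$ in $B_0$, and so $F_{B_0}(0)\le CR^D$. By \eqref{K}, $T_0(j)=0$ for $j\le-k/100-C$. Therefore,
\[
T_0(j)\le CR^\alpha e^{\beta(j+k/100)}\quad\mbox{for every }j\in\Z.
\]
Applying Lemma \ref{block} $k/m$ times we get
\[
T_k(j)\le C\tau^{-k\alpha}e^{\beta(j+k/100-k/8)}\quad\mbox{for every }j\in\Z.
\]
Let $\omega_k=T_k(\lceil k/50\rceil)$. Then $\omega_k\le C\tau^{-k\alpha}e^{-\beta k/12}\to0$ as $k\to\infty$. Since $B_k=B_\rho(0)$, we also have
\[
F_{B_\rho(0)}(\omega_k)\le\tau^{-kp}K^{-k/50}\to0.
\]
By continuity, $F_{B_\rho(0)}(0)=0$. Hence $u$ is constant in $B_\rho(0)$ for every $\rho$.
\end{proof}

\end{document}
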